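\documentclass[11pt,a4paper,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pt}{\partial}
\newcommand{\hL}{\hat{L}}
\newcommand{\Lpq}{L^p_xL^q_t}
\newcommand{\Lab}{L^a_xL^b_t}
\newcommand{\Lnu}{L^{r'}(\nu)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Norm}[1]{\bigl\lVert #1\bigr\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Well-posedness of gKdV by finite differences]
{A short proof of well-posedness\\
for the generalized KdV equation\\
in the scale critical $\hat{L}^r$ space}
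\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Masaki and Segata that the generalized Korteweg-de Vries equation with power $21/5<\alpha<23/3$ is locally well-posed in the scale critical space $\hL^{(\alpha-1)/2}$. The key ingredient is an exact formula for the $\hL^r$ norm in terms of finite differences. It reduces the nonlinear estimate to the mean value theorem and the inequalities of Minkowski and H\"older, so that no fractional Leibniz rule or chain rule is needed. All the estimates for the Airy equation that we use are proved in the paper.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem for the generalized Korteweg-de Vries (gKdV) equation
\begin{equation}\label{gKdV}
\begin{cases}
\pt_tu+\pt_x^3u=\pt_xG(u),& t,x\in\R,\\
u(0,x)=u_0(x),& x\in\R,
\end{cases}
\qquad G(z)=\mu|z|^{\alpha-1}z,
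\end{equation}
with real valued $u$, $\mu\ne0$ and $\alpha>1$. The map $u\mapsto\lambda^{2/(\alpha-1)}u(\lambda^3t,\lambda x)$ takes solutions to solutions. At $t=0$ it preserves the norm of $\dot H^{s_\alpha}$, where $s_\alpha=1/2-2/(\alpha-1)$. It also preserves the norm of $\hL^{(\alpha-1)/2}$, where
\[
\hL^\rho=\{f\in\mathcal S'(\R):\norm{f}_{\hL^\rho}:=\norm{\hat f}_{L^{\rho'}}<\infty\},
\qquad \frac1\rho+\frac1{\rho'}=1 .
\]

Well-posedness in $\dot H^{s_\alpha}$ goes back to Kenig-Ponce-Vega \cite{KPV} for integer powers $\alpha\ge5$, and to Tao \cite{T} for the quartic equation. Using spaces of functions of bounded variation, Koch-Marzuola \cite{KM} extended Tao's result to a critical Besov space, and Strunk \cite{Str} treated all real $\alpha\ge5$ in that setting. Spaces of $\hL^\rho$ type were used for the modified KdV equation, in the scale subcritical case, by Gr\"unrock \cite{G} and Gr\"unrock-Vega \cite{GV}.

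Masaki-Segata \cite{MS1} proved well-posedness in the critical space $\hL^{(\alpha-1)/2}$ for $21/5<\alpha<23/3$, a range which includes mass-subcritical powers. They later applied this theory to minimal non-scattering solutions \cite{MS2}, and extended it to Morrey type spaces for a smaller range of powers \cite{MS3}. We know of no proof of the full theorem other than that of \cite{MS1}. Our aim is to give a simpler one.

\subsection{Local well-posedness}
We keep the terminology of \cite{MS1}.

\begin{definition}
We call $(s,\rho)$ \emph{acceptable} if one of the following holds:
\[
0\le\tfrac1\rho\le\tfrac12\ \text{ and }\ -\tfrac1{2\rho}\le s\le\tfrac2\rho,
\qquad\text{or}\qquad
\tfrac12<\tfrac1\rho<\tfrac34\ \text{ and }\ \tfrac2\rho-\tfrac54<s<\tfrac52-\tfrac3\rho .
\]
For such a pair and an interval $I$, we put
\begin{equation}\label{PQ}
\norm{u}_{X(I;s,\rho)}=\Norm{|D_x|^su}_{L^P_xL^Q_t(I)},
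\quad\text{where}\quad
\frac2P+\frac1Q=\frac1\rho,\quad -\frac1P+\frac2Q=s .
\end{equation}
\end{definition}

Let $U(t)=e^{-t\pt_x^3}$ be the Airy group, with symbol $e^{it\xi^3}$. By a solution of \eqref{gKdV} we mean a solution of
\begin{equation}\label{IE}
u(t)=U(t)u_0+\N(u)(t),\qquad
\N(u)(t):=\int_0^tU(t-t')\pt_xG(u(t'))\,dt' .
\end{equation}
Lemma \ref{lem:meaning} shows that $\N(u)$ is well defined in the class below. The result we prove is \cite[Theorem 1.2]{MS1}.

\begin{theorem}[Masaki-Segata]\label{thm:lwp}
Let $21/5<\alpha<23/3$ and $r=(\alpha-1)/2$. For every $u_0\in\hL^r$ there is an interval $I=[-T,T]$, $T>0$, on which \eqref{gKdV} has exactly one solution
\begin{equation}\label{class}
u\in C(I;\hL^r)\cap\bigcap_{s:\ (s,r)\ \mathrm{acceptable}}X(I;s,r).
\end{equation}
Moreover, let $I'\ni0$ be $I$, or any other compact interval on which $u$ exists in this class. Then $u_0$ has a neighborhood $V$ in $\hL^r$ such that each $f\in V$ is the datum of a unique solution $u_f$ on $I'$ in this class, and
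\begin{equation}\label{lip}
\norm{u_f-u_g}_{L^\infty(I';\hL^r)}+\norm{u_f-u_g}_{X(I';s,r)}\le C\norm{f-g}_{\hL^r}
\end{equation}
for $f,g\in V$ and every acceptable $(s,r)$, with $C$ independent of $f$ and $g$.
\end{theorem}

\begin{remark}
We use only that $G\in C^2(\R)$, $G(0)=G'(0)=0$ and $|G''(z)|\le C|z|^{\alpha-2}$. So the more general nonlinearities allowed in \cite{MS1} are covered. Small data scattering follows at once (Remark \ref{rem:scat}). We do not discuss the other results of \cite{MS1}, such as persistence of regularity.
\end{remark}

\subsection{Outline of the proof}
The argument of \cite{MS1} estimates a fractional derivative of $G(u)$ in $L^P_xL^Q_t$. This takes three tools in mixed norms: the fractional Leibniz rule of \cite{KPV}, an interpolation inequality based on a vector valued multiplier theorem, and a fractional chain rule. The last is proved there by Littlewood-Paley theory and the maximal inequalities of Fefferman-Stein and Peetre. The Duhamel term is handled by a mixed norm version of the Christ-Kiselev lemma.

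We never differentiate $G(u)$. We measure the smoothness of $u$ by
\[
\D u(t,x)=\Bigl(\int_\R\frac{|u(t,x+h)-u(t,x)|^{r'}}{|h|^{1+\sigma r'}}\,dh\Bigr)^{1/r'}
\]
for a suitable $\sigma\in(0,1)$. The point is that the exponent here is $r'$, the exponent in the definition of $\hL^r$. With this choice the $\hL^r$ norm is \emph{equal} to an integral of norms of differences; see \eqref{identity}. In addition, $r'$ lies below the Lebesgue exponents used for $u$ and above those used for $G(u)$. Hence Minkowski's inequality moves the $h$-integral in the required direction on both sides. The outcome is
\[
\Bigl\lVert\int_JU(-t)\pt_xG(u)\,dt\Bigr\rVert_{\hL^r}
\lesssim\Norm{|u|^{\alpha-1}\D u}_{L^a_xL^{10/7}_t(J)}
\]
for every bounded interval $J$, with some $a<10/7$. It follows that $U(-t)\N(u)(t)$ has finite $10/7$-variation in $\hL^r$. Since $10/7<2$, a short approximation by step functions then controls all the norms in \eqref{class} together.

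Several ingredients are borrowed. For $r'=2$, $\D$ is Stein's functional \cite{St1}, which Nahas-Ponce \cite{NP} applied to dispersive equations. Power nonlinearities were estimated through differences, in Besov spaces, by Ginibre-Velo \cite{GiVe} and Cazenave-Weissler \cite{CW}. The approximation by step functions is the argument of Koch-Tataru \cite{KT} and Hadac-Herr-Koch \cite{HHK}; here it does the job of the Christ-Kiselev lemma. The value of $\sigma$ is taken from \cite{MS1}. The estimate for free solutions (Proposition \ref{prop:free}) is due to \cite{G,MS1}, and we prove it by the known route. Our contribution is the nonlinear argument described above.

Section 2 contains the linear estimates. In Section 3 we define the solution space and estimate the nonlinearity. Theorem \ref{thm:lwp} is proved in Section 4.

We write $|D_x|^s$ for the Fourier multiplier $|\xi|^s$, and
\[
\norm{F}_{L^P_xL^Q_t(I)}=\Norm{\norm{F(\cdot,x)}_{L^Q(I)}}_{L^P(\R)},
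\qquad \delta_hf(x)=f(x+h)-f(x).
\]
Constants implicit in $\lesssim$ depend only on $G$ and the exponents. In particular they do not depend on the time interval.

\section{Linear estimates for the Airy equation}

\subsection{Free solutions}

\begin{proposition}\label{prop:free}
If $(s,\rho)$ is acceptable, then $\norm{U(t)f}_{X(\R;s,\rho)}\lesssim\norm{f}_{\hL^\rho}$.
\end{proposition}

By \eqref{PQ}, a pair is acceptable exactly when $(P,Q)$ is $(4,\infty)$ or $(\infty,2)$, or when
\begin{equation}\label{region}
0\le\frac1P<\frac14,\qquad 0\le\frac1Q<\frac12-\frac1P .
\end{equation}
In particular $P,Q\ge2$, $\rho'<\infty$ and $s\ge-1/(2\rho)$. The last inequality makes $|D_x|^s$ continuous from $\hL^\rho$ to $\mathcal S'$. Negative frequencies reduce to positive ones by complex conjugation. So, by density, it is enough to show
\begin{equation}\label{E}
\norm{E_sg}_{L^P_xL^Q_t}\lesssim\norm{g}_{L^{\rho'}},
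\qquad E_sg(t,x):=\int_\Lambda e^{i(x\xi+t\xi^3)}\xi^sg(\xi)\,d\xi,
\end{equation}
for bounded $g$, uniformly over compact intervals $\Lambda\subset(0,\infty)$.

Besides the Hausdorff-Young inequality, we quote three classical facts.
\begin{itemize}
\item \emph{Hardy-Littlewood-Sobolev} \cite[Chapter VIII]{St2}. If $0<\lambda<1$ and $2/m+\lambda=2$, then $\iint|f(x)f(y)||x-y|^{-\lambda}dxdy\lesssim\norm{f}_{L^m}^2$.
\item \emph{Van der Corput} \cite[Chapter VIII]{St2}. Let $\phi,\psi$ be real and smooth on an interval, with $\phi'$ and $\psi\ge0$ monotone. If $|\phi^{(k)}|\ge\lambda$ with $k=1$ or $2$, then $|\int e^{i\phi}\psi|\lesssim\lambda^{-1/k}\sup\psi$.
\item \emph{Interpolation in mixed norms} \cite{BP}. Let $T_z$ be linear operators such that, for simple functions $g$ and $F$, $\iint(T_zg)F$ is bounded and continuous on $0\le\Re z\le1$ and analytic inside. If $T_z:L^{m_j}\to L^{P_j}_xL^{Q_j}_t$ has norm at most $M$ on $\Re z=j$ ($j=0,1$), then so does $T_\theta:L^m\to L^P_xL^Q_t$ for $0<\theta<1$, where the reciprocals of the exponents are interpolated linearly.
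\end{itemize}

We begin with three special cases of \eqref{E}. The first is due to Gr\"unrock \cite{G}; the proof, as in \cite{MS1}, follows the Fefferman-Stein argument \cite{F}. The other two are in \cite{KPV1}.

\begin{lemma}[Stein-Tomas type estimate]\label{lem:ST}
The estimate \eqref{E} holds when $4<P=Q\le\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ST}]
Here $s=1/P$ and $\rho=P/3$. The case $P=\infty$ is trivial. Otherwise put $k=(P/2)'\in(1,2)$, so that $k/P=(k-1)/2$. We have
\[
|E_sg|^2=2\Re\iint_{\xi>\eta}e^{ix(\xi-\eta)+it(\xi^3-\eta^3)}(\xi\eta)^{1/P}g(\xi)\overline{g(\eta)}\,d\xi d\eta .
\]
On $\xi>\eta>0$ the map $(\xi,\eta)\mapsto(\xi-\eta,\xi^3-\eta^3)$ is injective, with Jacobian $3(\xi^2-\eta^2)$. Apply the Hausdorff-Young inequality in the new variables and change back. Since $\sqrt{\xi\eta}\le\xi+\eta$, this gives
\begin{align*}
\norm{E_sg}_{L^P_{t,x}}^{2k}
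&\lesssim\iint_{\xi>\eta}\Bigl(\frac{\sqrt{\xi\eta}}{\xi^2-\eta^2}\Bigr)^{k-1}|g(\xi)g(\eta)|^k\,d\xi d\eta\\
&\le\iint\frac{|g(\xi)|^k|g(\eta)|^k}{|\xi-\eta|^{k-1}}\,d\xi d\eta
\lesssim\norm{g}_{L^{2k/(3-k)}}^{2k}
\end{align*}
by the Hardy-Littlewood-Sobolev inequality. Finally, $2k/(3-k)=\rho'$.
\end{proof}

\begin{lemma}[Kenig-Ruiz type estimate]\label{lem:KR}
The estimate \eqref{E} holds when $(P,Q)=(4,\infty)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:KR}]
Here $s=-1/4$ and $\rho=2$. The operator $E_sE_s^*$ is convolution with $\int_\Lambda e^{i\phi}\xi^{-1/2}d\xi$, where $\phi=x\xi+t\xi^3$. We claim that this kernel is $O(|x|^{-1/2})$. For the part $\xi\le1/|x|$, take absolute values. Split the rest according to whether $3|t|\xi^2$ is below, inside or above $[|x|/2,2|x|]$, and use van der Corput's lemma. On the two outer intervals, $|\phi'|\ge|x|/2$ and $\xi^{-1/2}\le|x|^{1/2}$. The middle interval lies in $[R,2R]$, where $6|t|R^2=|x|$, and there $|\phi''|\ge|x|/R$ and $\xi^{-1/2}\le R^{-1/2}$. Each interval therefore contributes $O(|x|^{-1/2})$. Consequently
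\[
\norm{E_s^*F}_{L^2(\Lambda)}^2\lesssim
\iint\frac{\norm{F(\cdot,x)}_{L^1}\norm{F(\cdot,y)}_{L^1}}{|x-y|^{1/2}}\,dxdy
\lesssim\norm{F}_{L^{4/3}_xL^1_t}^2,
\]
and the lemma follows by duality.
\end{proof}

\begin{lemma}[Kato smoothing]\label{lem:K}
The estimate \eqref{E} holds when $(P,Q)=(\infty,2)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:K}]
Here $s=1$ and $\rho=2$. Substituting $\tau=\xi^3$ and using Plancherel's theorem in $t$, we get $\norm{E_1g(\cdot,x)}_{L^2}^2=\frac{2\pi}3\norm{g}_{L^2(\Lambda)}^2$ for all $x$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Both $s$ and $1/\rho'$ are affine functions of $(1/P,1/Q)$, and $E_{s+iy}g=E_s(\xi^{iy}g)$ for real $y$. By interpolation, the set of points $(1/P,1/Q)$ where \eqref{E} holds is convex. By the three lemmas it contains $(1/4,0)$, $(0,1/2)$ and the points $(\theta,\theta)$ with $0\le\theta<1/4$. Hence it contains the region \eqref{region}.
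\end{proof}

\subsection{Estimates by differences}
From now on $r=(\alpha-1)/2\in(8/5,10/3)$. We fix
\[
\sigma=\frac34-\frac1{2r},\qquad
\frac1p=\frac1{2r}-\frac3{20},\qquad q=\frac{10}3,\qquad
\frac1a=\frac1p+\frac45,\qquad b=\frac{10}7 .
\]
Then $0<\sigma<1$, $5<p<\infty$, and
\begin{equation}\label{order}
1<a<b<r'<q<p<\infty .
\end{equation}
We need three pairs, which correspond under \eqref{PQ} to the following exponents:
\[
\begin{array}{c|ccc}
(s,\rho)&(0,r)&(\sigma,r)&(1-\sigma,r')\\ \hline
(P,Q)&(5r/2,\,5r)&(p,q)&(a',b')
\end{array}
\]
All three satisfy \eqref{region}. For the first, this is because $r>8/5$. For the other two, it is because $q=b'=10/3$ and both $1/p$ and $1/a'=1/5-1/p$ lie in $(0,1/5)$.

Let $d\nu=|h|^{-1-\sigma r'}dh$ on $\R$, so that $\D u(t,x)=\norm{\delta_hu(t,x)}_{\Lnu}$. Rescaling $h$ gives $\norm{e^{ih\xi}-1}_{\Lnu}=c|\xi|^\sigma$, where $0<c<\infty$ because $0<\sigma<1$. So by Tonelli's theorem, whenever $\hat f$ is a function,
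\begin{equation}\label{identity}
\Norm{\,\norm{|D_x|^{-\sigma}\delta_hf}_{\hL^r}}_{\Lnu}=c\norm{f}_{\hL^r}.
\end{equation}
For $r=2$ this is the familiar computation of the Gagliardo seminorm.

For a bounded interval $J$ and $F\in\Lab(J)$, we put
\[
\Gamma_JF=\int_JU(-t)\pt_xF(t)\,dt .
\]
Since $a<b$, we have $F\in L^a(J\times\R)\subset L^1(J;L^a)$. As $a<2$, the Hausdorff-Young inequality shows that $\Gamma_JF$ is a tempered distribution whose Fourier transform is a function.

\begin{proposition}\label{prop:diff}
For $f\in\hL^r$, and for $J$ and $F$ as above,
\begin{align}
\norm{\D U(t)f}_{\Lpq(\R)}&\lesssim\norm{f}_{\hL^r},\label{Dfree}\\
\norm{|D_x|^{-\sigma}\Gamma_JF}_{\hL^r}&\lesssim\norm{F}_{\Lab(J)},\label{dual}\\
\norm{\Gamma_JF}_{\hL^r}&\lesssim\Norm{\,\norm{\delta_hF}_{\Lab(J)}}_{\Lnu}.\label{Ddual}
\end{align}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:diff}]
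Since $p,q\ge r'$, Minkowski's inequality and Proposition \ref{prop:free} for the pair $(\sigma,r)$ give
\[
\norm{\D U(t)f}_{\Lpq}
\le\Norm{\,\norm{U(t)\delta_hf}_{\Lpq}}_{\Lnu}
\lesssim\Norm{\,\norm{|D_x|^{-\sigma}\delta_hf}_{\hL^r}}_{\Lnu}.
\]
By \eqref{identity}, this is \eqref{Dfree}. Next, if $\hat\varphi\in C_c^\infty(\R\setminus\{0\})$, Proposition \ref{prop:free} for the pair $(1-\sigma,r')$ gives
\begin{align*}
|\langle|D_x|^{-\sigma}\Gamma_JF,\varphi\rangle|
&\le\norm{F}_{\Lab(J)}\Norm{|D_x|^{-\sigma}\pt_xU(t)\varphi}_{L^{a'}_xL^{b'}_t}\\
&\lesssim\norm{F}_{\Lab(J)}\norm{\hat\varphi}_{L^r},
\end{align*}
which proves \eqref{dual}. To obtain \eqref{Ddual}, apply \eqref{identity} to $\Gamma_JF$, and bound $\delta_h\Gamma_JF=\Gamma_J\delta_hF$ by \eqref{dual}.
\end{proof}

\section{Nonlinear estimates}

In this section $I$ is a compact interval. Let $W(I)$ be the space of real valued $u\in C(I;\hL^r)$ for which the path $\gamma(t)=U(-t)u(t)$ has finite $b$-variation, with norm
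\[
\norm{u}_{W(I)}=\sup_{t\in I}\norm{\gamma(t)}_{\hL^r}
+\sup_{t_0<\dots<t_n}\Bigl(\sum_{j=1}^n\norm{\gamma(t_j)-\gamma(t_{j-1})}_{\hL^r}^b\Bigr)^{1/b}.
\]
This is a Banach space, since the variation is lower semicontinuous under uniform convergence. Note that $\norm{U(t)f}_{W(I)}=\norm{f}_{\hL^r}$. We also put
\[
S(I)=X(I;0,r)=L^{5r/2}_xL^{5r}_t(I),\qquad
\norm{u}_{Z(I)}=\norm{u}_{S(I)}+\norm{\D u}_{\Lpq(I)}.
\]
Since $\alpha-1=2r$, $1/a=1/p+4/5$ and $1/b=1/q+2/5$, H\"older's inequality gives
\begin{equation}\label{holder}
\Norm{|u_1|^{\alpha-2}u_2u_3}_{\Lab(I)}\le\norm{u_1}_{S(I)}^{\alpha-2}\norm{u_2}_{S(I)}\norm{u_3}_{\Lpq(I)}.
\end{equation}

\begin{lemma}\label{lem:W}
\textup{(i)} If $(s,r)$ is acceptable and $u\in W(I)$, then
\[
\norm{u}_{X(I;s,r)}+\norm{u}_{Z(I)}\lesssim\norm{u}_{W(I)}.
\]
\textup{(ii)} Let $H\in\Lab(I)$. Suppose that a real valued path $\gamma:I\to\hL^r$ vanishes at some point and that
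\[
\norm{\gamma(t_2)-\gamma(t_1)}_{\hL^r}\le\norm{H}_{\Lab([t_1,t_2])}\qquad(t_1<t_2).
\]
Then $U(t)\gamma(t)\in W(I)$, with norm at most $2\norm{H}_{\Lab(I)}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:W}]
(i) Let $\norm{\cdot}_Y$ be $\norm{\cdot}_{X(I;s,r)}$ or $\norm{\D\,\cdot\,}_{\Lpq(I)}$. Both $|D_x|^s$ and $\D$ act in $x$ alone, and the space-time exponents are at least $2$. So for disjoint intervals $J_j$, the triangle inequality in $L^{P/2}_xL^{Q/2}_t$, Proposition \ref{prop:free} and \eqref{Dfree} give
\begin{equation}\label{step}
\Bigl\lVert\sum_j\mathbf 1_{J_j}(t)U(t)f_j\Bigr\rVert_Y^2
\le\sum_j\norm{U(t)f_j}_Y^2\lesssim\sum_j\norm{f_j}_{\hL^r}^2 .
\end{equation}

Let $\norm{u}_{W(I)}=1$, $\gamma(t)=U(-t)u(t)$ and $n\ge0$. Put $t_0=\min I$, and let $t_{j+1}$ be the first time after $t_j$ at which $\norm{\gamma(t)-\gamma(t_j)}_{\hL^r}=2^{-n}$, as long as there is one. The bound on the variation allows at most $2^{nb}$ such times. Let $\gamma_n$ be the step function equal to $\gamma(t_j)$ from $t_j$ up to $t_{j+1}$, or up to the end of $I$ for the last $j$. Then $\norm{\gamma(t)-\gamma_n(t)}_{\hL^r}\le2^{-n}$ on $I$. With $\gamma_{-1}=0$, the function $\gamma_n-\gamma_{n-1}$ has $O(2^{nb})$ steps, each of norm $O(2^{-n})$. By \eqref{step},
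\[
\norm{U(t)(\gamma_n-\gamma_{n-1})}_Y\lesssim2^{nb/2-n}=2^{-2n/7},
\]
which is summable. The series $\sum_nU(t)(\gamma_n-\gamma_{n-1})$ converges to $u$ uniformly in $\hL^r$. As $|D_x|^s:\hL^r\to\mathcal S'$ is continuous, its sum in $X(I;s,r)$ is also $u$. Taking $s=0$, we see that it converges to $u$ almost everywhere, and Fatou's lemma gives the bound for $\D u$.

(ii) The path $\gamma$ is continuous by dominated convergence. Since $a\le b$, Minkowski's inequality gives $\sum_j\norm{H}_{\Lab(J_j)}^b\le\norm{H}_{\Lab(I)}^b$ for non-overlapping intervals $J_j\subset I$. This bounds the variation, and hence the supremum.
\end{proof}

The next lemma gives a meaning to \eqref{IE}, both in the class \eqref{class} and in $W(I)$.

\begin{lemma}\label{lem:meaning}
If $u\in C(I;\hL^r)\cap S(I)\cap X(I;\sigma,r)$, then $u\in\Lpq(I)$ and $G(u)\in\Lab(I)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:meaning}]
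Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, and put $\psi(\xi)=|\xi|^{-\sigma}(\chi(\xi)-\chi(2\xi))\in C_c^\infty(\R)$. Then
\[
u=\chi(D_x)u+\sum_{j\ge1}2^{-j\sigma}\psi(2^{-j}D_x)|D_x|^\sigma u .
\]
The kernels of the operators $\psi(2^{-j}D_x)$ all have the same $L^1$ norm, so the series converges in $\Lpq(I)$. The first term lies in $\Lpq(I)$ by Young's inequality in $x$ and H\"older's inequality in $t$, because $p\ge5r/2$, $q\le5r$ and $I$ is bounded. The claim on $G(u)$ now follows from \eqref{holder}.
\end{proof}

\subsection{Estimates on the nonlinearity}

\begin{proposition}\label{prop:nl}
If $0\in I$ and $u,v\in W(I)$, then $\N(u),\N(v)\in W(I)$ and
\[
\norm{\N(u)-\N(v)}_{W(I)}\lesssim\bigl(\norm{u}_{Z(I)}+\norm{v}_{Z(I)}\bigr)^{\alpha-1}\norm{u-v}_{Z(I)}.
\]
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:nl}]
Put $w=u-v$, $M=|u|+|v|$ and
\[
F=G(u)-G(v)=Kw,\qquad K=\int_0^1G'(v+\theta w)\,d\theta .
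\]
We suppress $t$ and write
\[
\delta_hF(x)=K(x+h)\,\delta_hw(x)+w(x)\,\delta_hK(x).
\]
If $M(x+h)\le M(x)$, the mean value theorem gives $|\delta_hF(x)|\lesssim A_h(x)$, where
\[
A_h=M^{\alpha-1}|\delta_hw|+M^{\alpha-2}|w|\bigl(|\delta_hu|+|\delta_hv|\bigr).
\]
In the opposite case we exchange the roles of $x$ and $x+h$. Thus, in all cases,
\begin{equation}\label{pointwise}
|\delta_hF(x)|\lesssim A_h(x)+A_{-h}(x+h).
\end{equation}
The norm of $\Lab$ is invariant under translation in $x$, and $\nu$ is even. So \eqref{Ddual}, \eqref{pointwise} and Minkowski's inequality (recall that $a,b\le r'$) give, for every interval $J\subset I$,
\[
\norm{\Gamma_JF}_{\hL^r}
\lesssim\Norm{\,\norm{A_h}_{\Lab(J)}}_{\Lnu}
\le\Norm{\,\norm{A_h}_{\Lnu}}_{\Lab(J)}
\le\norm{H}_{\Lab(J)},
\]
where
\[
H=M^{\alpha-1}\D w+M^{\alpha-2}|w|(\D u+\D v).
\]
By \eqref{holder},
\[
\norm{H}_{\Lab(I)}\lesssim\bigl(\norm{u}_{Z(I)}+\norm{v}_{Z(I)}\bigr)^{\alpha-1}\norm{w}_{Z(I)}.
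\]
The path $U(-t)(\N(u)-\N(v))(t)$ vanishes at $t=0$, and its increment over $J$ is $\Gamma_JF$. Lemma \ref{lem:W} (ii) now gives the estimate. The case $v=0$ shows that $\N(u)\in W(I)$.
\end{proof}

\section{Proof of the main theorem}

\subsection{Existence and uniqueness}

\begin{lemma}\label{lem:exist}
There is $\delta>0$, depending only on $G$, with the following property. Let $I\ni0$ be a compact interval, and let $u_0\in\hL^r$ satisfy $\norm{U(t)u_0}_{Z(I)}\le\delta$. Then every $f$ with $\norm{f-u_0}_{\hL^r}\le\delta$ is the datum of a solution $u_f\in W(I)$, and any two of these solutions satisfy
\[
\norm{u_f-u_g}_{W(I)}\le2\norm{f-g}_{\hL^r}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:exist}]
Let $B$ be the closed ball in $W(I)$ with center $U(t)u_0$ and radius $2\delta$. By Lemma \ref{lem:W} (i), $\norm{u}_{Z(I)}\lesssim\delta$ for $u\in B$. Put $\Phi_f(u)=U(t)f+\N(u)$. For $u,v\in B$, Proposition \ref{prop:nl} and Lemma \ref{lem:W} (i) give
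\begin{align*}
\norm{\Phi_f(u)-U(t)u_0}_{W(I)}&\le\delta+C\delta^\alpha,\\
\norm{\Phi_f(u)-\Phi_g(v)}_{W(I)}&\le\norm{f-g}_{\hL^r}+C\delta^{\alpha-1}\norm{u-v}_{W(I)}.
\end{align*}
Choose $\delta$ with $C\delta^{\alpha-1}\le1/2$. Then $\Phi_f$ is a contraction of $B$, and we let $u_f$ be its fixed point. The second inequality gives the Lipschitz bound.
\end{proof}

A solution in the class \eqref{class} is not assumed to lie in $W(I)$, so uniqueness needs its own argument.

\begin{lemma}\label{lem:unique}
Two solutions $u,v\in C(I;\hL^r)\cap S(I)\cap X(I;\sigma,r)$ which agree at one time agree on $I$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:unique}]
Put $w=u-v$ and $F=G(u)-G(v)$. Suppose that $w(t_0)=0$, and let $J$ be a compact interval which is a neighborhood of $t_0$ in $I$. By \eqref{dual}, Lemma \ref{lem:W} (ii) applies to the path $|D_x|^{-\sigma}U(-t)w(t)$ with $H=CF$. Lemma \ref{lem:W} (i) and \eqref{holder} then give
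\begin{align*}
\norm{w}_{\Lpq(J)}=\Norm{|D_x|^{-\sigma}w}_{X(J;\sigma,r)}
&\lesssim\norm{F}_{\Lab(J)}\\
&\lesssim\bigl(\norm{u}_{S(J)}+\norm{v}_{S(J)}\bigr)^{\alpha-1}\norm{w}_{\Lpq(J)}.
\end{align*}
The left side is finite by Lemma \ref{lem:meaning}, and the $S(J)$ norms tend to $0$ as $J$ shrinks. Hence $w=0$ near $t_0$. The set $\{t:w(t)=0\}$ is therefore open and closed in $I$.
\end{proof}

\subsection{Local well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:lwp}]
By Proposition \ref{prop:free} and \eqref{Dfree}, $\norm{U(t)u_0}_{Z(\R)}$ is finite. All exponents in this norm are finite, so dominated convergence gives $T>0$ with $\norm{U(t)u_0}_{Z([-T,T])}\le\delta$. Lemma \ref{lem:exist} provides solutions on $I=[-T,T]$ for all data within distance $\delta$ of $u_0$. By Lemma \ref{lem:W} (i), they lie in the class \eqref{class} and satisfy \eqref{lip} on $I$, hence on every subinterval. They are unique by Lemma \ref{lem:unique}.

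Now let $u$ exist on an arbitrary compact interval $I'\ni0$. Cover the compact set $u(I')\subset\hL^r$ by finitely many balls of radius $\delta/2$, and choose one $T$ as above for all their centers. For any $t_0\in I'$, Lemma \ref{lem:exist}, translated in time, applies on $[t_0-T,t_0+T]$ to all data within $\delta/2$ of $u(t_0)$. By uniqueness, the solution with datum $u(t_0)$ agrees with $u$. Divide $I'$ into $N$ intervals of length at most $T$, with $0$ as a division point. The distance between two solutions at most doubles across each of them. So we can take for $V$ the ball of radius $2^{-N-1}\delta$ about $u_0$, and \eqref{lip} follows by adding the estimates on the $N$ intervals.
\end{proof}

\begin{remark}\label{rem:scat}
For $u_0=0$, Lemma \ref{lem:exist} applies on every compact interval $I\ni0$. So if $\norm{f}_{\hL^r}\le\delta$, the solution $u_f$ is global and $\norm{u_f}_{W(I)}\le2\norm{f}_{\hL^r}$ for all $I$. A path of finite $b$-variation on $\R$ has limits at $\pm\infty$. Hence $U(-t)u_f(t)$ converges in $\hL^r$ as $t\to\pm\infty$, that is, small solutions scatter, as was shown in \cite{MS1}.
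\end{remark}

\end{document}
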